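# The sharp spectral Bonnet–Myers theorem for Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete Kähler manifold of complex dimension $m\ge2$, and let $r$ be the lowest eigenvalue of its Ricci tensor. Bei showed that $M$ is compact and rationally connected if $-\gamma\Delta+r$ has positive spectrum for some $0\le\gamma<4/(2m-1)$. We prove that the optimal range is $\gamma<2(m+1)/m^2$. In this range we also obtain an asymptotically sharp diameter bound and a splitting theorem. At the critical value, compactness and simple connectedness can fail, but the volume and the fundamental group are still finite. Above it, both can be infinite.

## 1. Introduction

Manifolds are connected, $m\ge 2$ is the complex dimension, and $\Delta=\operatorname{div}\nabla$. The lowest eigenvalue $r$ of the Ricci tensor is a locally Lipschitz function. For $\gamma\ge0$ and an open set $U\subset M$, put
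$$\lambda_\gamma(U)=\inf\Big\{\int \gamma|\nabla\phi|^2+r\phi^2:\ \phi\in C_c^\infty(U),\ \int\phi^2=1\Big\}.$$
Thus $\lambda_\gamma(M)>0$ says that $-\gamma\Delta+r$ has positive spectrum.

### Previous results

Bei [B, Theorem 0.1] proved that a complete Kähler manifold with $\lambda_\gamma(M)>0$ for some $\gamma<4/(2m-1)$ is compact and rationally connected. If compactness is assumed, he allows every $\gamma\geq0$. What remains is to determine when compactness holds.

Bei's range comes from the Riemannian spectral Bonnet–Myers theorem, valid for $\gamma<4/(n-1)$ in real dimension $n$. See Antonelli–Xu [AX, Corollary 1], who attribute it to work of Shen–Ye, Xu and Catino–Roncoroni. In the same range, a complete manifold with $\lambda_\gamma\ge0$ and at least two ends splits [APX, CMMR]. For $n\ge4$, both Riemannian ranges are optimal [AX, APX].

Under the pointwise bound $\operatorname{Ric}\ge-2(m+1)$, Munteanu [Mu] proved that the bottom of the spectrum of $-\Delta$ on a complete Kähler manifold is at most $m^2$. See also [MW].

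### New results

Set
$$\gamma_m=\frac{2(m+1)}{m^2}=\frac4{2m-1}+\frac{2(m-1)}{m^2(2m-1)},\qquad \beta=2+\frac{2(m-1)}{m^2}.$$
For $0\le\gamma<\gamma_m$, set
$$K=K(m,\gamma)=\gamma+\frac{(\beta-\gamma)^2}{\gamma_m-\gamma}+\frac{2(m-1)}{m^2(2m+1)}.$$
No pointwise curvature bound is assumed in the following theorems.

**Theorem 1.** *Let $M$ be a complete Kähler manifold and let $0\le\gamma<\gamma_m$.*

*(a) If $\lambda_\gamma(M)\ge\lambda>0$, then $M$ is compact and*
$$\operatorname{diam}M\le\pi\sqrt{K/\lambda}.$$
*Moreover, $M$ is projective, rationally connected and simply connected, and $h^{p,0}(M)=0$ for $p>0$.*

*(b) If $\lambda_\gamma(M\setminus\Omega)>0$ for some compact set $\Omega$, then $M$ is compact.*

*(c) If $\lambda_\gamma(M)\ge0$ and $M$ has at least two ends, then $\operatorname{Ric}\ge0$ and $M$ is the Riemannian product of $\mathbb R$ and a compact manifold.*

Part (a) contains Munteanu's estimate. Indeed, if $\operatorname{Ric}\ge-2(m+1)$ and the bottom of the spectrum exceeded $m^2$, then $\lambda_\gamma(M)>0$ for some $\gamma<\gamma_m$. So $M$ would be compact, and the bottom of its spectrum would be $0$.

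**Theorem 2.** *A complete Kähler manifold with $\lambda_{\gamma_m}(M)>0$ has finite volume and finite fundamental group.*

**Theorem 3 (sharpness).** *Let $X$ be any Fano manifold of dimension $m$.*

*(a) For every nonempty finite set $\Sigma\subset X$, the manifold $X\setminus\Sigma$ has a complete Kähler metric with $\lambda_{\gamma_m}>0$. Hence all three parts of Theorem 1 fail at $\gamma=\gamma_m$.*

*(b) For every prime $k>m$, there is a complete Kähler $m$-fold with $\lambda_{\gamma_m}>0$ and fundamental group $\mathbb Z/k$.*

*(c) There is a complete Kähler $m$-fold with infinite volume and infinite fundamental group such that $\lambda_\gamma>0$ for all $\gamma>\gamma_m$.*

*(d) Let $D_X(\gamma)$ be the supremum of the diameters of Kähler metrics on $X$ with $\lambda_\gamma\ge1$. Then*
$$\lim_{\gamma\uparrow\gamma_m}\frac{D_X(\gamma)}{\pi\sqrt{K(m,\gamma)}}=1 .$$

### Method and credit

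The main new tool is a pointwise Kato-type inequality that holds modulo a divergence (Lemmas 4 and 5). Treating the two types of components of the Hessian separately is an idea from [Mu].

We apply the inequality to solutions of $\Delta G=h|\nabla G|$. These are the spacetime harmonic functions used for Riemannian Bonnet–Myers theorems by Hirsch–Kazaras–Khuri–Zhang [HKKZ]. Our choices of $h$ are those familiar from Gromov's $\mu$-bubbles; compare [AX, APX].

The final step from compactness to rational connectedness is not new; see [B] and [Y].

### Two standard facts

Let $V$ be a smooth function. Suppose $u>0$ is $C^2$ and
$$-\gamma\Delta u+(r-V)u\ge0\tag{1}$$
on a closed domain $N$ with smooth, possibly empty, boundary and outer normal $n$. Let $\psi$ be a compactly supported Lipschitz function on $N$, not necessarily zero on $\partial N$. Integrating $\operatorname{div}(\psi^2\nabla\log u)$ gives
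$$\int_N\gamma|\nabla\psi|^2+(r-V)\psi^2\ \ge\ \gamma\int_N|\nabla\psi-\psi\nabla\log u|^2+\gamma\int_{\partial N}\psi^2\,\partial_n\log u.\tag{2}$$

Conversely, suppose that
$$\int\gamma|\nabla\phi|^2+r\phi^2\ge\int V\phi^2\qquad\text{for all }\phi\in C_c^\infty(U).\tag{3}$$
Then (1) has a positive solution $u\in C^2(U)$. On noncompact components this is [FS, Theorem 1], in the form used in [APX]. On a compact manifold take the first eigenfunction, and for $\gamma=0$ take $u=1$.

## 2. The pointwise inequality

Let $A$ be a symmetric bilinear form on $(\mathbb R^{2m},g,J)$, identified with an endomorphism. Write
$$t=\operatorname{tr}A,\qquad A^\pm=\tfrac12\big(A\pm A(J\cdot,J\cdot)\big),\qquad S=A+\frac2mA^+-\frac{m+1}m\,t\,g .$$
The part $A^+$ commutes with $J$, and $A^-$ anticommutes with $J$. For a unit vector $\nu$ and $\theta\in[0,1]$, define
$$Q_\theta=\langle S,A\rangle-(1-\theta)\langle S\nu,A\nu\rangle-\frac\gamma4(1+\theta)^2|A\nu|^2 .$$

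**Lemma 4.** *There are constants $c_0,C_0>0$, depending only on $m$, such that:*

*(i) if $0\le\gamma\le\gamma_m$, then $Q_1\ge c_0|A|^2-C_0t^2$;*

*(ii) if $0\le\gamma<\gamma_m$, then $Q_\theta\ge-(K/4+C_0\theta)\,t^2$;*

*(iii) if $0\le\gamma\le\gamma_m$ and $t=0$, then $Q_\theta\ge c_0\theta|A|^2$.*

*Proof.* (i) Suppose first that $t=0$. The eigenvalues of $A^+$ come in equal pairs and sum to zero. Those of $A^-$ come in opposite pairs. Hence
$$|A^+\nu|^2\le\frac{m-1}{2m}|A^+|^2,\qquad|A^-\nu|^2\le\frac12|A^-|^2 .$$
Since $\langle S,A\rangle=\frac{m+2}m|A^+|^2+|A^-|^2$, Cauchy–Schwarz gives
$$\gamma|A\nu|^2\le\gamma_m\Big(\frac{m-1}{2(m+2)}+\frac12\Big)\langle S,A\rangle=\frac{(m+1)(2m+1)}{m^2(m+2)}\langle S,A\rangle .$$
The last coefficient is less than $1$, because $m^3-3m-1>0$. So $Q_1$ is positive definite on trace-free forms, uniformly in $\gamma$ and $\nu$. For general $A$, split off the trace part and use Young's inequality.

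(ii), (iii) The function $\theta\mapsto Q_\theta$ is concave, so $Q_\theta\ge(1-\theta)Q_0+\theta Q_1$. By (i), it suffices to treat $\theta=0$.

Let $E=\{\nu,J\nu\}^\perp$, and let $\xi,\eta$ be the $E$-components of $A^+\nu$ and $A^-\nu$. Write
$$a=A(\nu,\nu),\quad b=A(J\nu,J\nu),\quad c=A(\nu,J\nu),\quad \operatorname{tr}_EA=2(m-1)y,\quad H=t-a .$$
The $E$-components of $A^+J\nu$ and $A^-J\nu$ are $J\xi$ and $-J\eta$. Also $\operatorname{tr}_EA^+=\operatorname{tr}_EA$, and $A^+$ restricts to $\frac12(a+b)g$ on the span of $\nu$ and $J\nu$. Therefore
$$\begin{aligned}
|A|^2&\ge a^2+b^2+2c^2+2(m-1)y^2+4|\xi|^2+4|\eta|^2,\\
|A^+|^2&\ge\tfrac12(a+b)^2+2(m-1)y^2+4|\xi|^2,\\
|A\nu|^2&=a^2+c^2+|\xi+\eta|^2,\\
\langle A^+\nu,A\nu\rangle&=\tfrac12a(a+b)+\langle\xi,\xi+\eta\rangle .
\end{aligned}$$
Insert these into
$$Q_0=|A|^2-\Big(1+\frac\gamma4\Big)|A\nu|^2+\frac2m\big(|A^+|^2-\langle A^+\nu,A\nu\rangle\big)-\frac{m+1}m\,tH .$$
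The terms containing $c,\xi,\eta$ are
$$\Big(1-\frac\gamma4\Big)c^2+4|\xi|^2+4|\eta|^2-\Big(1+\frac\gamma4\Big)|\xi+\eta|^2+\frac2m\big(3|\xi|^2-\langle\xi,\eta\rangle\big).$$
Their sum is nonnegative. Indeed, $\gamma\le\frac32$ gives $(1+\frac\gamma4)|\xi+\eta|^2\le3(|\xi|^2+|\eta|^2)$, and $\frac2m|\langle\xi,\eta\rangle|\le\frac12(|\xi|^2+|\eta|^2)$. Thus
$$Q_0\ge b^2+2(m-1)y^2+\frac{b(a+b)+4(m-1)y^2}m-\frac{m+1}m\,tH-\frac\gamma4a^2 .$$

Put $e=b-2y$, so that
$$a=t-H,\qquad y=\frac{H-e}{2m},\qquad b=\frac{H+(m-1)e}m.$$
Substitution gives
$$Q_0\ge\Big[\frac{\gamma_m-\gamma}4H^2-\frac{\beta-\gamma}2\,tH\Big]+\Big[\frac{(m-1)(2m+1)}{2m^2}e^2+\frac{m-1}{m^2}\,te\Big]-\frac\gamma4t^2 .$$
If $t=0$ and $\gamma\le\gamma_m$, the right side is nonnegative. If $\gamma<\gamma_m$, minimizing over $H$ and $e$ gives $Q_0\ge-Kt^2/4$. ∎

Now let $G$ be a real function of class $W^{3,q}_{\rm loc}$, $q>2m$, on a Kähler manifold. In particular $G$ is $C^2$. Take $A=\nabla^2G$, so that $t=\Delta G$. For $\varepsilon>0$, put
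$$w=|\nabla G|,\quad \nu=\frac{\nabla G}w,\quad W=w+\varepsilon,\quad\theta=\frac\varepsilon W,\quad\psi=\frac w{\sqrt W},\quad Z=\frac{S\nabla G}W .$$
Almost everywhere on $\{w=0\}$ we have $A=0$ and $\nabla w=0$; on this set let $\nu$ be any unit vector. The function $\psi$ is locally Lipschitz, and $Z\in W^{1,q}_{\rm loc}$.

**Lemma 5.** *Almost everywhere,*
$$\operatorname{div}(S\nabla G)\ge\gamma|\nabla w|^2+rw^2+Q_1,\tag{4}$$
$$\operatorname{div}Z\ge\gamma|\nabla\psi|^2+r\psi^2+\frac{Q_\theta}W.\tag{5}$$

*Proof.* The Ricci identity gives $\operatorname{div}A=dt+\operatorname{Ric}(\nabla G,\cdot)$. The Kähler identity $\nabla_iG_{k\bar j}=\nabla_kG_{i\bar j}$ gives $\operatorname{div}A^+=\frac12dt$. Both formulas are linear in $G$, so they hold in $W^{3,q}_{\rm loc}$ by density. Hence $\operatorname{div}S=\operatorname{Ric}(\nabla G,\cdot)$, and
$$\operatorname{div}(S\nabla G)=\langle S,A\rangle+\operatorname{Ric}(\nabla G,\nabla G).$$
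Since $\nabla w=A\nu$, this proves (4). It also gives
$$\operatorname{div}Z=\frac{\langle S,A\rangle-(1-\theta)\langle S\nu,A\nu\rangle+\operatorname{Ric}(\nabla G,\nabla G)}W .$$
Finally $\nabla\psi=\frac{1+\theta}{2\sqrt W}A\nu$, and (5) follows. ∎

## 3. Proof of Theorem 1

A *band* is a compact connected smooth domain $N$ whose boundary components are divided into two nonempty groups, $\partial_-N$ and $\partial_+N$.

**Proposition 6.** *Let $0\le\gamma<\gamma_m$. Assume (3) on an open subset $U$ of a Kähler manifold, and let $N\subset U$ be a band. Then there is a constant $\Lambda$ such that no Lipschitz function $h$ on $N$ satisfies*
$$h\ge\Lambda\ \text{ on }\partial_-N,\qquad h\le-\Lambda\ \text{ on }\partial_+N,\qquad V+\frac{h^2}K-|\nabla h|>0\ \text{ a.e.}$$

*Proof.* **Step 1: an auxiliary function.** For any Lipschitz $h$, we solve
$$\Delta G=\frac2K\,h\,|\nabla G|,\qquad G=0\text{ on }\partial_-N,\qquad G=1\text{ on }\partial_+N .$$
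For $v\in C^1(N)$, let $Tv$ solve $\Delta(Tv)=\frac2Kh|\nabla v|$ with these boundary values. By $W^{2,q}$ estimates with $q>2m$, the map $T:C^1(N)\to C^1(N)$ is continuous and compact.

Suppose $G=\tau TG$ with $\tau\in[0,1]$. Then $G$ solves a linear equation with bounded drift and no zeroth-order term, so $0\le G\le\tau$. The estimate $\|G\|_{W^{2,q}}\le C(1+\|\nabla G\|_{L^q})$ and interpolation bound $G$ in $W^{2,q}$, uniformly in $\tau$.

The Leray–Schauder theorem [GT, Theorem 11.3] now gives a solution, with $0\le G\le1$. Since $h|\nabla G|\in W^{1,q}(N)$, we have $G\in W^{3,q}(N)$.

**Step 2: boundary terms.** On $\partial_\pm N$ we have $\nabla G=\pm wn$. In the notation of the proof of Lemma 4,
$$S(\nu,\nu)=\frac bm-\frac{m+1}mH .$$
This involves only the restriction of $\nabla^2G$ to $T\partial N$, which is $\pm w$ times the second fundamental form. Hence $|\langle Z,n\rangle|\le C_1w$ on $\partial N$.

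Fix a positive solution of (1) on $U$. Since $\psi^2\le w$, inequality (2) gives
$$\int_N\gamma|\nabla\psi|^2+r\psi^2\ge\int_NV\psi^2-C_2\int_{\partial N}w .$$
The constants $C_1,C_2$ do not depend on $h$, $G$ or $\varepsilon$. Set $\Lambda=C_1+C_2$.

**Step 3: integration.** Suppose $h$ has the stated properties. Then $h\,\partial_nG\le-\Lambda w$ on $\partial N$, and
$$\operatorname{div}(h\nabla G)\ge\Big(\frac{2h^2}K-|\nabla h|\Big)w .$$
We have $w^2/W\le w$ and $\theta w^2/W\le\varepsilon$. So Lemma 4(ii) gives
$$\frac{Q_\theta}W\ge-\frac{h^2}Kw-\frac{4C_0h^2}{K^2}\,\varepsilon .$$
Apply the divergence theorem to $Z+h\nabla G$, and use (5) and Step 2:
$$\int_NV\psi^2+\Big(\frac{h^2}K-|\nabla h|\Big)w\le(C_1+C_2-\Lambda)\int_{\partial N}w+O(\varepsilon)=O(\varepsilon).$$
Letting $\varepsilon\to0$ gives $\int_N(V+h^2/K-|\nabla h|)\,w\le0$. Thus $w\equiv0$, which contradicts the boundary values of $G$. ∎

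**Proof of Theorem 1(a) and (b).** Let $\Omega$ be nonempty and compact, with $\lambda_\gamma(M\setminus\Omega)\ge\lambda>0$. We claim that
$$d(x,\Omega)\le\pi\sqrt{K/\lambda}\qquad\text{for all }x\in M.\tag{6}$$

Suppose not. Multiply $d(\cdot,\Omega)$ by a factor slightly less than $1$, smooth it, and subtract a constant. By Sard's theorem, this produces a smooth proper function $\rho$ with $|\nabla\rho|\le1$ and attained regular values $\pm L$ such that
$$2L>\pi\sqrt{K/\lambda},\qquad\rho^{-1}[-L,L]\subset M\setminus\Omega.$$
Since $M$ is connected, some component $N$ of $\rho^{-1}[-L,L]$ is a band with $\partial_\pm N=N\cap\{\rho=\pm L\}$.

For $0<k<\pi/(2L)$, let $h=-Kk\tan(k\rho)$. Then
$$|\nabla h|\le Kk^2+h^2/K<\lambda+h^2/K.$$
As $k\uparrow\pi/(2L)$, the values of $h$ on $\partial_\pm N$ tend to $\mp\infty$. This contradicts Proposition 6 with $V=\lambda$, and proves (6).

Part (b) follows from (6). Taking $\Omega$ to be a point gives compactness and the diameter bound in (a).

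The remaining assertions of (a) follow from the compact case of [B, Theorem 0.1]. They can also be derived as follows. The test function $1$ shows that the average $\bar r$ of $r$ is positive. Solve $\frac12\Delta f=r-\bar r$. The mean curvature of the Hermitian bundle $(T^{1,0}M,e^fg)$ with respect to $g$ is a positive multiple of
$$\operatorname{Ric}-\tfrac12(\Delta f)\operatorname{Id}\ge\bar r\operatorname{Id}>0.$$
A compact Kähler manifold whose tangent bundle has a Hermitian metric of positive mean curvature is projective and rationally connected ([Y]; see also [LZZ]). Such manifolds are simply connected and have no nonzero holomorphic forms of positive degree [D, Chapter 4]. ∎

**Proof of Theorem 1(c).** Let $u>0$ solve (1) on $M$ with $V=0$, taking $u=1$ if $\gamma=0$. If $u$ is constant, then $\operatorname{Ric}\ge0$ and the Cheeger–Gromoll theorem gives the conclusion.

Suppose $u$ is nonconstant, and fix $\gamma'\in(\gamma,\gamma_m)$. By (2), there is $c>0$ such that, for all $\phi\in C^\infty_c(M)$,
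$$\begin{aligned}\int\gamma'|\nabla\phi|^2+r\phi^2&\ge\int(\gamma'-\gamma)|\nabla\phi|^2+\gamma|\nabla\phi-\phi\nabla\log u|^2\\&\ge c\int|\nabla\phi|^2+|\nabla\log u|^2\phi^2 .\end{aligned}$$
Let $(\chi_j)_{j\ge1}$ be a locally finite smooth partition of unity with compact supports. Apply Rellich's theorem on a bounded connected smooth domain containing $\operatorname{supp}\chi_j$ and a point where $\nabla u\ne0$. It shows that the last expression is at least $c_j\int\chi_j\phi^2$, for some $c_j>0$. So (3) holds on $M$ with coefficient $\gamma'$ and $V=\sum_j2^{-j}c_j\chi_j>0$.

Since $M$ has at least two ends, smoothing the signed distance from a compact hypersurface that separates ends gives a smooth proper surjection $\rho:M\to\mathbb R$ with $|\nabla\rho|\le1$. Write $K=K(m,\gamma')$. Choose regular values $\pm L$ with $L>1$ and
$$\frac K{L-1}<\min_{|\rho|\le1}V.$$
Choose a band $N\subset\rho^{-1}[-L,L]$ as before. For $\ell>L$, put
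$$h=-\frac{K\rho}{\ell-1}\quad\text{where }|\rho|\le1,\qquad h=-\frac{K\operatorname{sgn}\rho}{\ell-|\rho|}\quad\text{where }1\le|\rho|\le L .$$
Then $|\nabla h|<V+h^2/K$ almost everywhere. Letting $\ell\downarrow L$ contradicts Proposition 6. ∎

## 4. Proof of Theorem 2

Let $\gamma=\gamma_m$ and $\lambda=\lambda_\gamma(M)>0$. Suppose that $M$ has infinite volume.

**Step 1: $\Delta$ is invertible on $L^2$.** For $G\in C_c^\infty(M)$, integrate (4) and use Lemma 4(i). This gives
$$\lambda\int|\nabla G|^2\le C_0\int(\Delta G)^2 .$$
By completeness, $C_c^\infty(M)$ is a core for $\Delta$. So the spectrum of $-\Delta$ lies in $\{0\}\cup[\lambda/C_0,\infty)$. If $0$ were in the spectrum, it would be isolated and hence an eigenvalue. Its eigenfunction would be a nonzero constant in $L^2$, which is impossible.

Choose $f\in C_c^\infty(M)$ with $\int f=1$, and let $G=\Delta^{-1}f$. Then $G$ is smooth and $w=|\nabla G|\in L^2$.

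**Step 2: $w\in L^1$.** Let $\zeta_0:M\to[0,1]$ be smooth, zero near $\operatorname{supp}f$, and equal to $1$ outside a compact set $\Omega$. Let $\zeta_R:M\to[0,1]$ be a compactly supported Lipschitz function with $|\nabla\zeta_R|\le1/R$, equal to $1$ on a ball $B_R(o)\supset\Omega$. Put $\zeta=\zeta_0\zeta_R$.

On $\operatorname{supp}\zeta$ the function $G$ is harmonic. There, (5) and Lemma 4(iii) give
$$\gamma|\nabla\psi|^2+r\psi^2\le\operatorname{div}Z-c_0\varepsilon\frac{|A|^2}{W^2}.$$
Also $|Z|+\psi|\nabla\psi|\le C(m)\,w|A|/W$. Use $\zeta\psi$ as a test function for $\lambda_\gamma(M)$, and integrate $\zeta^2\operatorname{div}Z$ by parts:
$$\lambda\int\zeta^2\frac{w^2}W\le\int\Big(-c_0\varepsilon\zeta^2\frac{|A|^2}{W^2}+C\zeta|\nabla\zeta|\frac{w|A|}W+\gamma|\nabla\zeta|^2\frac{w^2}W\Big).$$

On $\Omega$, the integrand on the right is at most $C|\nabla\zeta_0||A|+\gamma|\nabla\zeta_0|^2w$, which does not depend on $\varepsilon$ or $R$. Outside $\Omega$, Young's inequality and $W\ge\varepsilon$ bound it by $C'\varepsilon^{-1}R^{-2}w^2$.

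Since $w\in L^2$, letting $R\to\infty$ bounds $\int_{M\setminus\Omega}w^2/(w+\varepsilon)$ independently of $\varepsilon$. Monotone convergence gives $w\in L^1$.

**Step 3: conclusion.** We now have
$$1=\int\zeta_R\,\Delta G=-\int\langle\nabla\zeta_R,\nabla G\rangle\le\frac1R\int w\longrightarrow0,$$
a contradiction. So $M$ has finite volume.

A positive solution of (1) with $V=\lambda$ lifts to the universal cover $\widetilde M$. By (2), $\lambda_\gamma(\widetilde M)\ge\lambda$. Hence $\widetilde M$ also has finite volume, and $\pi_1(M)$ is finite. ∎

## 5. Proof of Theorem 3

We replace small balls in $X$ by $U(m)$-invariant cusps or long horns, using Calabi's ansatz.

### 5.1. Radial metrics

Let $P:(0,\infty)\to(0,\infty)$ be smooth and equal to $1$ on $[Y_0,\infty)$. Assume that
$$I(Y):=\int_Y^\infty\Big(\frac1{P(\tau)}-1\Big)\frac{d\tau}\tau\ge0\qquad\text{for all }Y>0.\tag{7}$$
Put $\sigma=\log Y-I(Y)$. Then $d\sigma=dY/(YP)$ and $e^\sigma\le Y$, and $\sigma$ ranges over $\mathbb R$. A dot denotes $d/d\sigma$, so $\dot Y=PY$.

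Define $s$ by $\dot s=2Y^2e^{-2\sigma}$, with $s=2\log Y$ for $Y\ge Y_0$. Since $\dot s\ge2$, the variable $s$ also ranges over $\mathbb R$. Setting $s=\log|z|^2$ makes $Y$ and $\sigma$ functions on $\mathbb C^m\setminus\{0\}$.

Choose $\Phi(s)$ with $\Phi'=e^{2\sigma}$. Then $\Phi''=e^{4\sigma}/Y^2>0$, so
$$\omega_P=\tfrac i2\partial\bar\partial\Phi$$
is a Kähler metric on $\mathbb C^m\setminus\{0\}$. Where $Y\ge Y_0$, it is Euclidean and $Y=|z|$. Its radial length element is
$$\tfrac12\sqrt{\Phi''}\,ds=Y\,d\sigma=dY/P,$$
and its radial volume element is a constant multiple of $e^{2m\sigma}d\sigma$.

Radial functions therefore satisfy $Y^2\Delta u=\ddot u+2(m-P)\dot u$. For $u=Ye^{-m\sigma}$, this gives
$$Y^2\,\Delta u/u=\dot P-(m-P)^2.\tag{8}$$

The Ricci form is $\frac i2\partial\bar\partial\Psi$, where
$$\Psi=-2\log\big((\Phi')^{m-1}\Phi''e^{-ms}\big),\qquad\Psi'=2m-2(m+1-P)\,e^{2\sigma}/Y^2.$$
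The Ricci eigenvalues are $R_1=\Psi''/\Phi''$ and $R_2=\Psi'/\Phi'$. Using $e^\sigma\le Y$, we find
$$\begin{aligned}Y^2R_1&=\dot P-2(1-P)(m+1-P),\\ Y^2R_2&\ge-2(1-P)=2(1-P)(m-P)-2(1-P)(m+1-P).\end{aligned}\tag{9}$$

Put $B=2m-4/m$ and
$$F(p)=\gamma_m(m-p)^2-2(1-p)(m+1-p)=Bp-(2-\gamma_m)p^2 .$$
This function is concave, and $F(1)=\gamma_m(m-1)^2\ge\frac32$. For $\kappa\in(0,1)$, set
$$F_\kappa(p)=F(p)-(2m+2)\kappa p,\qquad B_\kappa=B-(2m+3)\kappa .$$
Fix $\kappa$ so small that $F_\kappa(1+\kappa)\ge1$, $B_\kappa>0$ and $B\kappa\le1$.

**Lemma 7.** *Let $\lambda>0$, $0\le\delta\le\gamma_m$ and $\gamma=\gamma_m-\delta$. Put*
$$p_*(Y)=\frac{\delta m^2+\lambda Y^2}{B_\kappa}.$$
*Assume (7), and assume that on $(0,Y_0]$*
$$p_*\le\kappa/4,\qquad p_*\le P\le1+\kappa,\qquad|Y\,dP/dY|\le\kappa.\tag{10}$$
*Then $u=Ye^{-m\sigma}$ satisfies $-\gamma\Delta u+(r-\lambda)u\ge0$ on $\{Y\le Y_0\}$.*

*Proof.* By (10), $|\dot P|\le\kappa P$ and $2(1-P)(m-P)\ge-2m\kappa P$. Also $\gamma\le2$ and $(m-P)^2\le m^2$. So (8) and (9) give
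$$Y^2(r-\gamma\Delta u/u)\ge F_\kappa(P)-\delta m^2 .$$
Since $p_*\le\kappa/4$, we have $F_\kappa(p_*)\ge B_\kappa p_*$ and $F_\kappa(1+\kappa)\ge1\ge B_\kappa p_*$. By concavity, $F_\kappa(P)\ge B_\kappa p_*=\delta m^2+\lambda Y^2$. ∎

### 5.2. Gluing

Let $\Sigma\subset X$ be finite and nonempty. Put
$$\gamma_*=\gamma_m\frac{m-1}{m-3/4}\in(0,\gamma_m).$$

**A metric that is flat near $\Sigma$.** By Yau's theorem, $X$ has a Kähler metric with positive Ricci curvature. In holomorphic normal coordinates at each point of $\Sigma$, it has a potential $|z|^2+\varphi$ with $\varphi=O(|z|^4)$. Multiply $\varphi$ by a fixed cutoff function of $|z|/\varepsilon$ that is $0$ for $|z|\le\varepsilon$ and $1$ for $|z|\ge2\varepsilon$.

As $\varepsilon\to0$, the resulting metrics converge uniformly to the original one and stay bounded in $C^2$. They therefore satisfy $r\ge c-C\mathbf 1_{E_\varepsilon}$, where $c,C>0$ are fixed and $\operatorname{vol}E_\varepsilon\to0$. The Hölder and Sobolev inequalities give
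$$\int_{E_\varepsilon}\phi^2\le o(1)\int_X(|\nabla\phi|^2+\phi^2).$$
So for small $\varepsilon$ we obtain a Kähler metric $g_0$ that is Euclidean near $\Sigma$ and satisfies
$$2\lambda:=\lambda_{\gamma_*}(X,g_0)>0.$$
Let $u_0>0$ be the corresponding first eigenfunction.

**The exterior inequality.** Let $\Gamma\ge0$ be smooth on $X\setminus\Sigma$ and equal to $|z|^{1/2-m}$ near each point of $\Sigma$. Near these points,
$$-\Delta\Gamma=(m-\tfrac12)(m-\tfrac32)|z|^{-2}\,\Gamma,$$
and the coefficient is positive. Hence $(-\gamma_*\Delta+r-\lambda)\Gamma$ is bounded below on $X\setminus\Sigma$. For small $\tau>0$, the function $v=u_0+\tau\Gamma$ therefore satisfies
$$-\gamma_*\Delta v+(r-\lambda)v\ge0.$$
Moreover $-|z|\,\partial_{|z|}\log v\to m-\frac12$ as $z\to0$.

Choose $Y_0$ so small that:

- the balls $\{|z|\le2Y_0\}$ are Euclidean and disjoint;
- $-|z|\,\partial_{|z|}\log v\ge m-\frac34$ on the spheres $\{|z|=Y_0\}$;
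- $\lambda Y_0^2/B_\kappa\le\kappa/8$.

Let $X_0$ be the complement of the open balls of radius $Y_0$. By (2), for every smooth $\phi$ and every $\gamma\ge\gamma_*$,
$$\int_{X_0}\gamma|\nabla\phi|^2+(r-\lambda)\phi^2\ge\frac{\gamma_m(m-1)}{Y_0}\int_{\partial X_0}\phi^2.\tag{11}$$

**The glued metric.** Let $\gamma=\gamma_m-\delta\in[\gamma_*,\gamma_m]$, and let $P$ satisfy (7) and (10). Replace $g_0$ by $\omega_P$ on each punctured ball $\{0<|z|\le Y_0\}$. This gives a smooth Kähler metric $g_P$ on $X\setminus\Sigma$.

On the boundary of each ball, $\partial_n\log u=(1-m)/Y_0$. Let $\phi\in C_c^\infty(X\setminus\Sigma)$. By Lemma 7 and (2), the integral of $\gamma|\nabla\phi|^2+(r-\lambda)\phi^2$ over the punctured balls is at least
$$-\frac{\gamma(m-1)}{Y_0}\int_{\partial X_0}\phi^2.$$
Adding (11), we obtain
$$\lambda_\gamma(X\setminus\Sigma,g_P)\ge\lambda.\tag{12}$$

Finally, fix $Y_1\in(0,Y_0)$ and a smooth function $\chi:(0,\infty)\to[0,1]$ such that
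$$\chi=0\text{ on }(0,Y_1],\qquad\chi=1\text{ on }[Y_0,\infty),\qquad|Y\chi'|\le\kappa/2.$$
The numbers $\lambda,Y_0,Y_1$ do not depend on $\delta$.

### 5.3. The examples

**(a)** Take $\delta=0$ and $P=\chi+(1-\chi)p_*$. Then $P\le1$, so (7) holds. On $(0,Y_0]$ we have $P\ge p_*$ and
$$|Y\,dP/dY|\le\kappa/2+2p_*\le\kappa,$$
so (10) holds. Near $Y=0$ we have $P=\lambda Y^2/B_\kappa$. Thus $\int_0^{Y_1}dY/P=\infty$, and $g_P$ is complete. By (12), $\lambda_{\gamma_m}>0$. The manifold has exactly $|\Sigma|$ ends.

**(b)** Carry out (a) starting from the Fubini–Study metric on $\mathbb{CP}^m$. Let $\Sigma$ consist of the $m+1$ coordinate points, and use the standard affine charts. The modifications are radial in these charts. So $g_P$ is invariant under the action of $\mathbb Z/k$ generated by
$$[z_j]_{j=0}^m\longmapsto[e^{2\pi ij/k}z_j]_{j=0}^m.$$
Since $k>m$ is prime, this action is free on the simply connected manifold $\mathbb{CP}^m\setminus\Sigma$. The quotient is complete and has fundamental group $\mathbb Z/k$. Test functions lift to the finite cover, so the quotient has $\lambda_{\gamma_m}>0$.

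**(c)** Normalize complex hyperbolic space by $\operatorname{Ric}=-2(m+1)$. A Busemann function $b$ satisfies $|\nabla b|=1$ and $\Delta b=2m$. It descends to the quotient by the infinite cyclic group generated by a Heisenberg translation preserving $b$.

On this quotient, $u=e^{-mb}$ satisfies $\Delta u=-m^2u$. By (2), $\lambda_\gamma\ge m^2(\gamma-\gamma_m)$. Equivalently, the bottom of the spectrum of $-\Delta$ is at least $m^2$, so the volume is infinite.

**(d)** Let $\Sigma$ consist of two points. Take $\delta>0$ so small that
$$\delta<Y_1,\qquad\delta\le\gamma_m-\gamma_*,\qquad\delta m^2/B_\kappa\le\kappa/8.$$
Modify $\chi$ on $(0,\delta)$ so that $\chi=1$ on some interval $(0,Y_2]$, keeping $0\le\chi\le1$ and $|Y\chi'|\le\kappa/2$. Put
$$P=\chi+(1-\chi)p_*+\mu .$$
Here $\mu\in C_c^\infty(0,Y_2)$ satisfies $0\le\mu\le\kappa$ and $|Y\mu'|\le\kappa$, and is chosen so that
$$\int_0^\infty\Big(\frac1P-1\Big)\frac{dY}Y=0 .$$
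Such a $\mu$ exists. For $\mu=0$ the integral is finite and positive. A bump that equals $\kappa$ on a sufficiently long interval in $\log Y$ makes it negative. A suitable multiple of that bump makes it zero.

Condition (10) holds as in (a). The function $I$ vanishes near $0$ and near $\infty$. It is nondecreasing on $(0,Y_2]$ and nonincreasing afterwards, so (7) holds.

Near $Y=0$ we have $e^\sigma=Y=\text{const}\cdot|z|$, so $\omega_P$ is a constant multiple of the Euclidean metric there. Hence $g_P$ extends to a smooth Kähler metric on $X$. Points have zero capacity, so (12) gives $\lambda_{\gamma_m-\delta}(X,g_P)\ge\lambda$.

Every path joining the two points of $\Sigma$ crosses both regions $\{\delta\le Y\le Y_1\}$, where $P=p_*$. Therefore, as $\delta\to0$,
$$\operatorname{diam}(X,g_P)\ge2\int_\delta^{Y_1}\frac{B_\kappa\,dY}{\delta m^2+\lambda Y^2}=\frac{(\pi+o(1))\,B_\kappa}{m\sqrt{\delta\lambda}}.$$
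The rescaled metric $\lambda g_P$ has $\lambda_{\gamma_m-\delta}\ge1$. Letting $\delta\to0$ and then $\kappa\to0$, we obtain
$$\liminf_{\gamma\uparrow\gamma_m}\sqrt{\gamma_m-\gamma}\;D_X(\gamma)\ge\frac{\pi B}m=\pi\Big(2-\frac4{m^2}\Big).$$
On the other hand, Theorem 1(a) gives $D_X(\gamma)\le\pi\sqrt{K}$, and
$$\lim_{\gamma\uparrow\gamma_m}\sqrt{(\gamma_m-\gamma)K}=\beta-\gamma_m=2-\frac4{m^2}.$$
This proves (d). ∎

## References

[APX] G. Antonelli, M. Pozzetta, K. Xu, *A sharp spectral splitting theorem*, arXiv:2412.12707.

[AX] G. Antonelli, K. Xu, *New spectral Bishop–Gromov and Bonnet–Myers theorems and applications to isoperimetry*, arXiv:2405.08918.

[B] F. Bei, *Simply connectedness of Kähler and Riemannian manifolds via spectral estimates (with an appendix by Shiyu Zhang)*, arXiv:2602.11002.

[CMMR] G. Catino, L. Mari, P. Mastrolia, A. Roncoroni, *Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces*, preprint, 2024.

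[D] O. Debarre, *Higher-Dimensional Algebraic Geometry*, Springer, 2001.

[FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980), 199–211.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HKKZ] S. Hirsch, D. Kazaras, M. Khuri, Y. Zhang, *Rigid comparison geometry for Riemannian bands and open incomplete manifolds*, arXiv:2209.12857.

[LZZ] C. Li, C. Zhang, X. Zhang, *Mean curvature positivity and rational connectedness*, arXiv:2112.00488.

[Mu] O. Munteanu, *A sharp estimate for the bottom of the spectrum of the Laplacian on Kähler manifolds*, J. Differential Geom. 83 (2009), 163–187.

[MW] O. Munteanu, L. Wang, *Gradient estimate for harmonic functions on Kähler manifolds*, arXiv:1905.02769.

[Y] X. Yang, *RC-positivity, rational connectedness and Yau's conjecture*, Camb. J. Math. 6 (2018), 183–212.
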